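# Pants decompositions of 4-manifolds: every group, but not every manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golla and Martelli proved that every finitely presented group is the fundamental group of some 4-manifold that decomposes into pairs of pants. They left open whether every closed 4-manifold decomposes. We realize every group with no collapsed circles, and show that every inessential 4-manifold decomposes after stabilization. We also prove that a decomposable Kähler surface with $p_g>0$ satisfies $c_1^2\le c_2$. Thus there are simply connected projective surfaces with no pants decomposition. For every finitely presented group we find two homeomorphic 4-manifolds with that fundamental group, exactly one of which decomposes.

## Introduction

Unless stated otherwise, 4-manifolds are smooth, closed, connected and oriented. The *pair of pants* $B$ is the complement in $\mathbb{CP}^2$ of an open regular neighbourhood of four generic lines. A *pants decomposition* is a map $p\colon M\to X$ to a simple 2-complex, locally modelled on Mikhalkin's fibration $\mathbb{CP}^2\to\Pi_2$, as defined in [GM, §1]. If one exists, we call $M$ *decomposable*. The definition allows circles to be collapsed over $\partial X$.

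**Previous results.** Mikhalkin [Mi] proved that smooth hypersurfaces in $\mathbb{CP}^3$ are decomposable. Golla and Martelli [GM] proved that every finitely presented group is the fundamental group of a decomposable manifold. Their proof uses collapsed circles to kill the fundamental groups of the fibres. They knew of no obstruction to decomposability. Zhang [Zh] found $d(d-4)^2$ pairs of pants in the hypersurface of degree $d\ge5$, and related their Kähler–Einstein volume to its Yamabe invariant. To my knowledge, the theorem of [GM] has not been strengthened, and no orientable 4-manifold has been shown to be indecomposable.

**New results.** Call $M$ *inessential* if its fundamental class maps to zero in $H_4(\pi_1M;\mathbb Z)$. Write $M_{a,b}=M\,\#\,a\mathbb{CP}^2\,\#\,b\overline{\mathbb{CP}}{}^2$. Each part of the following theorem implies the main theorem of [GM].

**Theorem A.** *Let $G$ be a finitely presented group.*

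1. *$G$ is the fundamental group of a 4-manifold glued from copies of $B$ alone. Precisely, the base $X$ has empty boundary and all its strata are cells.*
2. *If $M$ is any inessential 4-manifold with $\pi_1M=G$, then $M_{a,b}$ is decomposable for all sufficiently large $a,b$. Conversely, if $G$ is torsion-free hyperbolic, $\pi_1M=G$, and some $M_{a,b}$ is decomposable, then $M$ is inessential.*
3. *There is a symplectic 4-manifold with fundamental group $G$ that is not decomposable but is homeomorphic to a decomposable manifold.*

Part 3 rests on our main obstruction.

**Theorem B.** *Let $M$ be a decomposable symplectic 4-manifold with $b^+>1$. Then $c_1^2(M)\le b_2(M)+2$. If moreover $b_1(M)=0$ or $M$ is Kähler, then*
$$c_1^2(M)\le c_2(M).$$

No compatibility between the decomposition and the symplectic form is assumed. The constant is optimal: Mikhalkin's hypersurfaces have $c_1^2/c_2=(d-4)^2/(d^2-4d+6)\to1$.

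A smooth complete intersection of bidegree $(d,d)$ in $\mathbb{CP}^4$ is simply connected and has $c_1^2-c_2=d^2(d^2-10d+15)$. So Mikhalkin's theorem fails in codimension two.

**Corollary.** *For $d\ge9$, a smooth complete intersection of two hypersurfaces of degree $d$ in $\mathbb{CP}^4$ has no pants decomposition.*

Theorem B comes from a curvature estimate. Let $\beta(p)$ be the number of interior vertices of $X$ that are not joined by an edge to $\partial X$. Let $s_-=\max(-s,0)$, where $s$ is scalar curvature.

**Theorem C.** *Let $p\colon M\to X$ be a pants decomposition.*

1. $\displaystyle\inf_g\int_M s_-^2\,dv_g\le32\pi^2\beta(p)$.
2. *The simplicial volume of $M$ is zero.*

By part 2, hyperbolic 4-manifolds and products of two hyperbolic surfaces remain indecomposable after any stabilization $M\mapsto M_{a,b}$. We do not obtain a complete classification of decomposable manifolds.

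## 1. The pieces of a decomposition

Let $P$ be the two-dimensional pair of pants, and let $l_1,\dots,l_4\subset\mathbb{CP}^2$ be generic lines. A *plumbing system* is a choice of tubular neighbourhoods $N_i=\{r_i<1\}$ of the $l_i$, with fibre norms $r_i$ and fibre rotation fields $V_i$, subject to two conditions. Triple intersections are empty. Each $N_i\cap N_k$ is a polydisc with coordinates $(z,w)$, in which $r_i=|z|$, $r_k=|w|$, and $V_i,V_k$ rotate $z,w$.

Put $t_i=\log\log(1/r_i)$ on $N_i$ and $t_i=-\infty$ elsewhere. The $V_i$ commute and preserve all the $t_k$. For any plumbing system and any $\lambda\in\mathbb R$, the set
$$B(\lambda)=\{t_1,\dots,t_4\le\lambda\}$$
is a model of $B$. Its four *facets* $\{t_i=\lambda\}$ are copies of $P\times S^1$. They meet in pairs along six tori, the *ridges*. The fibres of two facets form a basis of the first homology of their common ridge. Also $\pi_1B=\mathbb Z^3$.

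Cut $X$ into small stars of its vertices, strips along its one-dimensional strata, and the rest. The preimages are the following pieces; compare [GM, §§1.5, 4].

* **Vertex pieces.** These are *pants* $B$, *caps* $P\times D^2$ and *nodes* $D^2\times D^2$, lying over vertices of types $(0,2)$, $(0,1)$ and $(0,0)$ respectively. A cap has one facet $P\times S^1$ and three solid torus facets. A node has two solid torus facets.
* **Edge pieces.** These are bundles over an interval or a circle with fibre $P\times S^1$ or $D^2\times S^1$. Those over intervals join the facets in pairs.
* **Face pieces.** These are torus bundles over compact surfaces. They are glued fibrewise to the boundary of the union of the other pieces.

Conversely, every such union has a pants decomposition. With $n_2$ pants, $n_1$ caps and $n_0$ nodes, we have [GM, §2.3]
$$\chi(M)=n_0-n_1+n_2.\tag{1}$$

A facet of a pants is *capped* if the edge piece attached to it ends at a cap. Thus $\beta(p)$ counts the pants with no capped facet.

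**Lemma 1.1.** *Choose a model $B(\lambda)$ for each pants, using any plumbing system. We may arrange the following.*

(a) *A neighbourhood $\Omega$ of the union of the face pieces, nodes and solid torus edge pieces carries a $T^2$-action, defined locally up to automorphisms of $T^2$. Its orbits in the face pieces are the fibres.*

(b) *The rotations of the $P\times S^1$ edge pieces and of the caps extend to neighbourhoods of these pieces. They are defined up to sign, agree where an edge piece meets a cap, and are subactions of the torus action on $\Omega$.*

(c) *A neighbourhood of each pants is identified with a neighbourhood of $B(\lambda)$ in $\mathbb{CP}^2$, so that the actions in (a) and (b) are generated by the $V_i$. If facet 1 is capped, the same holds for the union of the pants with that edge piece and cap, identified with $\{t_2,t_3,t_4\le\lambda\}$.*

*Proof.* Every diffeomorphism of $P\times S^1$ is isotopic to a fibre-preserving one [Wa]. We may further make it equivariant up to sign, and a product of an affine map and the identity on each boundary collar. Every diffeomorphism of a solid torus is isotopic to one normalizing the standard torus action.

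Make these isotopies for all gluings and monodromies of edge pieces. They change neither the union of the vertex and edge pieces nor the torus fibration of its boundary, up to diffeomorphism. That fibration now has affine structure group. The affine structure extends over the face pieces, since $\mathrm{Aff}(T^2)\to\mathrm{Diff}(T^2)$ is a homotopy equivalence [EE].

Using product collars gives (a), (b) and the first part of (c). For the last part, a circle bundle automorphism of $P\times S^1$ extends linearly over $P\times D^2$. So the gluings at a capped facet can be taken to be those of $\mathbb{CP}^2$. ∎

## 2. The scalar curvature estimate

We put a Kähler–Einstein metric on each pants with no capped facet and collapse everything else. The view of pants as the thick part of a 4-manifold appears in [Zh]. The collapse is a version of the constructions in [CG, PP], with a variable parameter.

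### 2.1 Shrinking orbits

Let $g$ be a metric on $M$. Suppose we have finitely many open sets $U_\alpha$, Killing fields $V_\alpha$ on $U_\alpha$, and smooth functions $\psi_\alpha\colon M\to[0,1]$. Assume that $\operatorname{supp}(1-\psi_\alpha)\subset U_\alpha$, and that $[V_\alpha,V_\gamma]=0$ and $V_\alpha\psi_\gamma=0$ wherever these are defined.

For $0<\varepsilon<1/2$, put
$$u_\alpha=\varepsilon+(1-\varepsilon)\psi_\alpha,\qquad w_\alpha=u_\alpha^{-10}-1,\qquad m=\min_\alpha u_\alpha.$$
Define a smooth metric $g_\varepsilon$ on $M$ through its inverse:
$$g_\varepsilon^{-1}=g^{-1}+\sum_\alpha w_\alpha\,V_\alpha\otimes V_\alpha.$$

**Lemma 2.1.** *At each point $x$,*
$$s_-(g_\varepsilon)^2\,dv_{g_\varepsilon}\le\begin{cases}C\,dv_g&\text{if }m>1/2,\\ C\,m\,|V_\alpha|_g^{-1}\,dv_g&\text{if }m=u_\alpha\le1/2.\end{cases}$$
*The constant $C$ is independent of $\varepsilon$. It depends only on the number of indices with $x\in\operatorname{supp}(1-\psi_\alpha)$, and on $C^2$ bounds at $x$, in a local frame, for $g$, $g^{-1}$, the corresponding $V_\alpha$ and $\psi_\alpha$, and the structure functions of the frame.*

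*Proof.* Let $A=\{\alpha:u_\alpha(x)\le1/2\}$. Near $x$ define $h$ by
$$h^{-1}=g^{-1}+\sum_{\alpha\notin A}w_\alpha V_\alpha\otimes V_\alpha.$$
The 2-jets of $h$ and $h^{-1}$ at $x$ are bounded. The fields $V_\alpha$ with $\alpha\in A$ are Killing for $h$.

For $\alpha\in A$, put $\varphi_\alpha=w_\alpha^{-1/2}=u_\alpha^5(1-u_\alpha^{10})^{-1/2}$. At $x$ we have
$$|d\varphi_\alpha|/\varphi_\alpha\le C/m,\qquad|\nabla^2\varphi_\alpha|/\varphi_\alpha\le C/m^2.$$

On the product of a neighbourhood of $x$ with a small ball in $\mathbb R^A$, consider the metric $\hat h=h+\sum_{\alpha\in A}\varphi_\alpha^2\,d\tau_\alpha^2$. Up to sign, its nonzero curvature components in an orthonormal frame are those of $h$, those of $\nabla^2\varphi_\alpha/\varphi_\alpha$, and the numbers $\langle d\varphi_\alpha,d\varphi_\gamma\rangle/(\varphi_\alpha\varphi_\gamma)$ for $\alpha\ne\gamma$. So its curvature at $(x,0)$ is bounded by $C/m^2$.

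Send $(y,\tau)$ to the image of $y$ under the time-one flow of $\sum\tau_\alpha V_\alpha$. This map pushes $\hat h^{-1}$ forward to
$$h^{-1}+\sum_{\alpha\in A}\varphi_\alpha^{-2}V_\alpha\otimes V_\alpha=g_\varepsilon^{-1}.$$
It is therefore a Riemannian submersion. O'Neill's formula gives $s_-(g_\varepsilon)\le C/m^2$ at $x$.

Finally, $dv_{g_\varepsilon}\le(1+w_\alpha|V_\alpha|^2)^{-1/2}dv_g$ for every $\alpha$. If $m=u_\alpha\le1/2$, this is at most $2m^5|V_\alpha|^{-1}dv_g$. Both cases follow. ∎

### 2.2 Two models of the pants

Given a plumbing system, write unitary fibre coordinates of $N_i$ as $e^{-y_i+\sqrt{-1}\,\theta_i}$. Then $y_i=e^{t_i}$ and $V_i=\partial_{\theta_i}$.

Cover a neighbourhood of the lines by the six polydiscs and by finitely many bundle charts over discs whose closures avoid the double points. Away from the lines, we use the following *cusp frames*:

* in a polydisc, the four fields $y_i\partial_{y_i},\ y_i\partial_{\theta_i},\ y_k\partial_{y_k},\ y_k\partial_{\theta_k}$;
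* in a bundle chart, the fields $y_i\partial_{y_i},\ y_i\partial_{\theta_i}$ and the two coordinate fields of the base.

These frames are rotation invariant and have constant structure functions. Call a metric *uniform* if, sufficiently near the lines, its components and those of its inverse are bounded in these frames, together with their frame derivatives of each order.

**Lemma 2.2.** *For a suitable plumbing system, $\mathbb{CP}^2\setminus\bigcup l_i$ has a uniform metric $g_E$ with $s=-4$ and volume $2\pi^2$.*

*Proof.* For $D=\sum l_i$, the class $K+D=\mathcal O(1)$ is ample. By [Ko, TY], the complement of $D$ has a complete Kähler–Einstein metric $g_E$ with $\mathrm{Ric}=-g_E$ and volume $2\pi^2(K+D)^2=2\pi^2$. This metric is of Poincaré type; see also [Au]. That is, it is uniform in the frames built in the same way from local holomorphic coordinates in which the lines are axes.

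Choose a Hermitian metric on $\mathbb{CP}^2$ that is Euclidean in such coordinates near each double point. Define the plumbing system by its normal exponential maps, with the radius rescaled. Near the double points the two kinds of frame then coincide.

Elsewhere, let $\zeta=re^{\sqrt{-1}\,\theta}$ and $\xi$ be the fibre and base coordinates, and let $(z,w)$ be the holomorphic coordinates. Then $z=a\zeta$, where $a$ and $w$ are smooth functions of $(r,\theta,\xi)$ up to $r=0$, and $a$ does not vanish. At $r=0$, the function $a$ is independent of $\theta$, and we may take $w=\xi$.

Hence every derivative of $\log a$ or $w$ involving $\partial_y$ or $\partial_\theta$ is $O(e^{-y})$. The holomorphic frame uses $y'=y-\log|a|$ and $\theta'=\theta+\arg a$. So the matrix relating the two frames is $I+O(1/y)$ and has bounded frame derivatives. Uniformity follows. ∎

**Lemma 2.3.** *There are a plumbing system and an effective action of a 2-torus $\mathbb T$ on $\mathbb{CP}^2$ such that $t_2,t_3,t_4$ are invariant and $V_2,V_3,V_4$ are restrictions of generators of the action.*

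*Proof.* Take the standard torus action preserving $l_2,l_3,l_4$, and invariant plumbed tubular neighbourhoods of these three lines. The fibre rotation about $l_k$ is the circle subgroup fixing $l_k$ pointwise.

By an ambient isotopy preserving these three lines, make $l_1$ coincide with a normal fibre near each of its three crossings. Shrink the three neighbourhoods and choose a compatible neighbourhood of $l_1$. Pull everything back by the isotopy. ∎

### 2.3 Proof of Theorem C(1)

Fix a large $L$ and put $\lambda=L+3$. To each pants assign a *block* $\{t_k\le\lambda\text{ for }k\in J\}\subset M$ as follows.

* If no facet is capped, use the model of Lemma 2.2 and put $J=\{1,2,3,4\}$. Call this an *Einstein block*. There are $\beta(p)$ of them.
* Otherwise, give one capped facet the number 1, use the model of Lemma 2.3, and put $J=\{2,3,4\}$. Call this a *toric block*. By Lemma 1.1(c), it includes one edge piece and one cap.

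For small $\delta>0$, the blocks have disjoint neighbourhoods $\{t_k<\lambda+\delta\text{ for }k\in J\}$ in $M$.

**Step 1: circle actions.** We choose finitely many triples $(U,V,\rho)$. In each, $V$ generates a circle action on the open set $U$, and $\rho\colon M\to[0,1]$ is smooth with compact support in $U$.

Fix a smooth function $\eta$ with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\eta'$ be a cutoff equal to $1$ on $(-\infty,\lambda]$ and to $0$ on $[\lambda+\delta/2,\infty)$. The triples are of three kinds.

(i) For each block and each $i\in J$, take
$$U=\{t_i>L-1,\ t_k<\lambda+\delta\text{ for }k\in J\},\quad V=V_i,\quad\rho=\eta(t_i-L)\prod_{k\in J}\eta'(t_k).$$

(ii) For each toric block, take $U=\{t_2,t_3,t_4<L+2\}$, and let $V$ generate a circle subgroup of $\mathbb T$. Let $\rho$ be a function of $t_2,t_3,t_4$ equal to $1$ where all three are at most $L+1$.

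(iii) Let $Q$ be the closure of the complement of the blocks. For a point of $Q\cap\Omega$, take a small invariant neighbourhood of its torus orbit, a circle subgroup, and a torus-invariant bump function. Any other point of $Q$ lies in a cap or in a slice $P\times S^1$ of an edge piece. Take a small neighbourhood of that cap or slice, the rotation of Lemma 1.1(b), and a bump function depending only on the interval and collar coordinates. In each case require $\rho=1$ near the point. Choose finitely many such triples whose sets $\{\rho=1\}$ cover $Q$. We take their domains to avoid $\{t_k\le L+2\text{ for }k\in J\}$ in every block.

For any two triples,
$$[V_\alpha,V_\gamma]=0,\qquad V_\alpha\rho_\gamma=0\tag{2}$$
wherever these are defined. Indeed, on a domain of kind (ii), all the fields come from $\mathbb T$ and all the cutoffs are $\mathbb T$-invariant. Elsewhere near a block, the fields are constant combinations of the $V_i$, and the cutoffs are functions of the $t_i$. Away from the blocks, (2) follows from Lemma 1.1(a),(b).

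The sets $\{\rho_\alpha=1\}$ cover everything outside the subsets $B(L+1)$ of the Einstein blocks.

**Step 2: an invariant metric.** Start with a metric on $M$ equal to $g_E$ on the subset $B(L+2)$ of each Einstein block. Fix a smooth $\kappa\colon[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa=1$ on $[1/3,1]$. For each $\alpha$ in turn, replace the current metric $g$ by
$$(1-\kappa(\rho_\alpha))\,g+\kappa(\rho_\alpha)\,\mathrm{Av}_\alpha g,$$
where $\mathrm{Av}_\alpha$ denotes averaging over the circle action.

This makes $V_\alpha$ Killing on $O_\alpha=\{\rho_\alpha>1/3\}$. Later steps preserve that property: by (2), the flow of $V_\gamma$ preserves $O_\alpha\cap U_\gamma$ and $V_\alpha$, and $V_\alpha\rho_\gamma=0$. Call the final metric $g$.

In an Einstein block, $g=g_E$ on $B(L)$. On the shell $B(L+1)\setminus B(L)$, only the four triples of kind (i) act. Their cutoffs have frame derivatives bounded independently of $L$, and their rotations preserve the cusp frames. So $g$ and $g^{-1}$ have $C^2$ bounds on the shell, in the cusp frames, that are independent of $L$.

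**Step 3: collapse.** Fix a smooth $\psi\colon[0,1]\to[0,1]$ equal to $1$ on $[0,2/3]$, with $\psi(1)=0$. Apply Lemma 2.1 to $g$, the sets $O_\alpha$, the fields $e^LV_\alpha$, and the functions $\psi_\alpha=\psi(\rho_\alpha)$. We estimate $\int s_-(g_\varepsilon)^2\,dv_{g_\varepsilon}$ on three regions.

On the subset $B(L)$ of an Einstein block, $g_\varepsilon=g_E$. The integral is at most $16\cdot2\pi^2=32\pi^2$.

On the shell, the field $e^LV_i=(e^L/y_i)\,y_i\partial_{\theta_i}$ is used only where $L\le t_i\le L+1$. There its length is bounded above and below, and its frame derivatives are bounded, independently of $L$. So the integral is at most $C\operatorname{vol}_{g_E}(B(L+1)\setminus B(L))$, with $C$ independent of $L$ and $\varepsilon$.

On the rest of $M$ we have $m=\varepsilon$. The integral is at most
$$C_L\,\varepsilon\sum_\alpha\int_{\{\psi_\alpha=0\}}|V_\alpha|^{-1}\,dv_g.$$
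These integrals are finite, because a nonzero Killing field vanishes to first order along submanifolds of codimension at least two.

Let $\varepsilon\to0$, and then let $L\to\infty$. The shell volumes tend to zero because $g_E$ has finite volume. This proves Theorem C(1). ∎

## 3. Proof of Theorem B

We first arrange that $\beta\le\chi$.

**Lemma 3.1.** *A decomposable manifold $M$ contains disjoint 2-spheres with trivial normal bundles such that surgery on them yields*
$$M^\sharp\cong M_1\#\cdots\#M_r\#k(S^1\times S^3),$$
*where each $M_i$ has a pants decomposition $p_i$ with $\beta(p_i)\le\chi(M_i)$.*

*Proof.* Suppose a $P\times S^1$ edge piece has caps at both ends. Its union with the caps is $P\times S^2$. Each of the three boundary components lies over an arc in a face, with the same circle collapsed at both ends. Replace $P\times S^2$ by three copies of $S^1\times D^3$, each mapped to a half-disc by the orbit map of its standard torus action. The result, possibly disconnected, again has a pants decomposition.

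On the other hand, surgery on $\{\mathrm{pt}\}\times S^2$ turns $P\times S^2$ into the connected sum of three copies of $S^1\times D^3$. To see this, remove a disc from $P$. Cut the resulting surface into three annuli by two arcs with endpoints on the new boundary circle. The product of each arc with $S^2$ closes up, after the surgery, to a separating 3-sphere. These two spheres give the stated sum.

Do this for all such edge pieces. The surgered manifold is a connected sum of copies of $S^1\times S^3$ and of decomposable manifolds in which every cap is joined to a pants.

Next consider two capped facets of one pants. Their common ridge, the two adjacent sides $T^2\times I$ of the edge pieces, and one solid torus facet of each cap form a closed 3-manifold. It is $S^3$, since the two meridians form a basis of the homology of the ridge. Push it slightly away from the pants, so that it lies over an arc in a face.

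The spheres obtained from all such pairs are disjoint. Cut along all of them, and fill both sides with 4-balls carrying the standard torus action. This splits off further connected summands, possibly including copies of $S^1\times S^3$. Each new ball supplies a node. So every pair of capped facets now has its own node, in the same component as its pants.

In a resulting component $M_i$, let $j(v)$ be the number of capped facets of the pants $v$. Then $n_1=\sum_vj(v)$ and $n_0\ge\sum_v\binom{j(v)}2$. By (1),
$$\chi(M_i)\ge\sum_v\left(1-j(v)+\binom{j(v)}2\right)=\sum_v\frac{(j(v)-1)(j(v)-2)}2\ge\beta(p_i).\qquad∎$$

For a 4-manifold $Z$ with $b^+>1$, call a spin$^c$ structure *basic* if its Seiberg–Witten invariant, viewed as a function on $\Lambda^*H_1(Z)\otimes\mathbb Z[U]$, is nonzero. We use the following known facts about such manifolds.

**(S1)** If $\mathfrak s$ is basic, every metric satisfies $\int s_-^2\ge32\pi^2c_1(\mathfrak s)^2$ [Le]. Indeed, for a solution of the equations, the Weitzenböck formula gives $\int|\Phi|^4\le\int s_-|\Phi|^2$, while $\int|\Phi|^4=8\int|F^+|^2\ge32\pi^2c_1(\mathfrak s)^2$.

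**(S2)** The canonical structure $\mathfrak s_\omega$ of a symplectic manifold is basic. If $e$ is torsion and $\mathfrak s_\omega+e$ is basic, then $e=0$ [Ta]. An embedded sphere of square zero in such a manifold represents a torsion class [FS].

**(S3)** Surgery on a null-homologous embedded 2-sphere takes a basic structure to a basic structure that agrees with it on the common complement [OS, Proposition 2.2].

**(S4)** If $\mathfrak s_1\#\mathfrak s_2$ is basic on $Z_1\#Z_2$, then one summand, say $Z_2$, has $b^+=0$, and $\mathfrak s_1$ is basic. This is the connected sum theorem. It follows from Bauer's gluing theorem [Ba]; see [To] for the general formula.

**Lemma 3.2.** *In a symplectic 4-manifold with $b^+>1$, an embedded sphere $S$ of square zero is null-homologous over $\mathbb Z$.*

*Proof.* By (S2), $[S]$ is torsion. Blow up once away from $S$, with exceptional class $E$. Both $E$ and $E'=E+[S]$ are represented by embedded $(-1)$-spheres, and $c_1(\mathfrak s_\omega)$ takes the value $1$ on each.

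The reflection diffeomorphism in a $(-1)$-sphere $D$ sends a structure $\mathfrak s$ with $\langle c_1(\mathfrak s),D\rangle=\pm1$ to $\mathfrak s\pm\mathrm{PD}[D]$. Reflecting in $E'$ and then in $E$ therefore sends $\mathfrak s_\omega$ to $\mathfrak s_\omega+\mathrm{PD}[S]$. This structure is basic, so $[S]=0$ by (S2). ∎

*Proof of Theorem B.* Apply Lemma 3.1, and let $W$ be the complement of the surgered spheres. They are null-homologous by Lemma 3.2. Removing 2-spheres induces an injection on $H_2$, so each remains null-homologous after surgery on the others. By (S2) and (S3), $\mathfrak s_\omega$ induces a basic structure $\mathfrak s^\sharp$ on $M^\sharp$.

Each surgery raises $b_1$ by one and preserves $b_2$. With real coefficients, restriction to $W$ gives
$$H^2(M)\cong H^2(W)\cong H^2(M^\sharp),\qquad H^1(M)\hookrightarrow H^1(W)\cong H^1(M^\sharp).$$
These maps respect the intersection forms and the cup products of degree-one classes. In particular, $c_1(\mathfrak s^\sharp)^2=c_1^2(M)$.

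By (S4), after renumbering, $M^\sharp=M_1\#N$, where $b^+(N)=0$ and the restriction $\mathfrak s_1$ of $\mathfrak s^\sharp$ to $M_1$ is basic. Since $N$ is negative definite, $c_1^2(M)\le c_1(\mathfrak s_1)^2$. Now (S1), Theorem C(1) and Lemma 3.1 give
$$c_1^2(M)\le c_1(\mathfrak s_1)^2\le\beta(p_1)\le\chi(M_1)\le2-2b_1(M_1)+b_2(M).\tag{3}$$
This proves the first assertion, and the second when $b_1(M)=0$.

Suppose $M$ is Kähler. Let $a\in H^1(M;\mathbb R)$ have zero component in $H^1(M_1;\mathbb R)$. For every $a'\in H^1(M;\mathbb R)$, the class $a\cup a'$ lies in $H^2(N;\mathbb R)$ and has square zero. It therefore vanishes. By the hard Lefschetz theorem, $a=0$. Hence $b_1(M_1)\ge b_1(M)$, and (3) gives $c_1^2(M)\le\chi(M)=c_2(M)$. ∎

## 4. The fundamental class

**Lemma 4.1.** *A decomposable manifold is covered by four open sets, all of whose components have solvable fundamental group.*

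*Proof.* View $P$ as a thickened theta graph. Write $P=P_0\cup P_1$, where $P_0$ consists of the two vertex discs and $P_1$ of the three edge discs. Every mapping class of $P$ is realized by a symmetry preserving this splitting. So we may assume that all gluings along $P\times S^1$ respect it.

Enlarge each pants to a small regular neighbourhood $B^+$. In each face choose a boundary collar, or a disc if the face is closed. Give the rest of the face a decomposition into 0-handles and 1-handles. Define four sets:

* $A_1$ is the union of the $B^+$, the nodes and the solid torus edge pieces.
* $A_2$ is the part of the face pieces over the chosen collars or discs.
* $A_3$ is the part of the face pieces over the 0-handles, together with the parts over $P_0$ of the caps and $P\times S^1$ edge pieces, outside the interiors of the $B^+$.
* $A_4$ is defined in the same way, using the 1-handles and $P_1$.

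A component of $A_1$ has fundamental group $\mathbb Z^3$, a cyclic group, or the group of a torus or Klein bottle. A component of $A_2$ is a torus bundle over an annulus or a disc. A component of $A_3$ or $A_4$ is a disc bundle over a surface of non-negative Euler characteristic. All these groups are solvable. Take small open regular neighbourhoods of the four sets. ∎

Gromov's vanishing theorem [Gr] says that a closed oriented $n$-manifold with an amenable open cover of multiplicity at most $n$ has zero simplicial volume. This proves Theorem C(2).

**Proposition 4.2.** *If $M$ is decomposable and $G=\pi_1M$ is torsion-free hyperbolic, then $M$ is inessential.*

*Proof.* Lift the cover of Lemma 4.1 to the universal cover $\widetilde M$, and take the nerve $\mathcal N$ of its components. Solvable subgroups of $G$ are cyclic. So $\mathcal N$ is a $G$-complex of dimension at most three with cyclic stabilizers, and there is a $G$-map $\widetilde M\to\mathcal N$.

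Let $\mathcal E$ be the classifying space of $G$ for the family of cyclic subgroups. It has a model obtained from $EG$ by coning off one invariant line for each maximal infinite cyclic subgroup [JL]. Thus $\mathcal E/G$ is $BG$ with 2-cells attached, and $H_4(BG)\cong H_4(\mathcal E/G)$.

By the universal property of $\mathcal E$, the map $\widetilde M\to EG\to\mathcal E$ factors through $\mathcal N$ up to $G$-homotopy. Since $H_4(\mathcal N/G)=0$, the image of $[M]$ is zero. ∎

## 5. Proof of Theorem A

### Part 1

Following an idea of Gompf [Go], we impose relations along tori in $\Sigma\times T^2$. Here we let the tori cross, and we blow up the crossings.

**Curves.** Choose a 4-manifold with fundamental group $G$ and a trisection diagram of positive genus for it [GK]. This gives a surface $\Sigma$ and three nonempty families of simple closed curves in general position. The curves in each family are disjoint. The quotient of $\pi_1\Sigma$ by all the curves is $G$.

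We may assume that all complementary regions are discs. Otherwise, choose a nonseparating arc in a region that is not a disc, and extend it slightly across its two ends. Add the boundary of a thin neighbourhood of the arc to a family containing neither of the curves it crosses. The new curve is null-homotopic. It cuts the region along the arc and otherwise creates only discs. So this process terminates. The union of the curves is then connected.

Replace every curve by four parallel copies. Each old crossing becomes a $4\times4$ grid of crossings. Give these signs in a checkerboard pattern, so that the signs along every curve sum to zero.

**The manifold.** Let $C_1,C_2,C_3\subset T^2$ be linear circles in the classes $(1,0),(0,1),(1,1)$. Any two meet transversely in one point. For a curve $c$ in family $i$, put $T_c=c\times C_i\subset\Sigma\times T^2$. These tori have exactly one transverse intersection over each crossing, and no others.

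Near a crossing, there are complex coordinates $(x,y)$ identifying (square)$\times T^2$ with a product of two annuli in $(\mathbb C^*)^2$, in which the tori are $\{x=1\}$ and $\{y=1\}$. Conjugating one coordinate reverses the induced orientation. Choose the orientation according to the sign of the crossing, and blow up $(1,1)$.

The proper transforms of the tori are disjoint. They have square zero, by the choice of signs. Let $W$ be the complement of thin open tubular neighbourhoods of them. Its boundary component at $c$ is a trivial torus bundle over $c$. Fill each such bundle fibrewise with $T^2\times D^2$, in a way specified below. Call the result $M$.

**The decomposition.** Consider the part of $W$ over a square about a crossing. It is the complement, in the blow-up of $\mathbb{CP}^1\times\mathbb{CP}^1$ at $(1,1)$, of a regular neighbourhood of six curves. These are $\{x=0\}$, $\{x=\infty\}$, $\{y=0\}$, $\{y=\infty\}$, and the proper transforms of $\{x=1\}$ and $\{y=1\}$.

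Contracting the last two curves gives $\mathbb{CP}^2$ and takes the first four to generic lines. So this part of $W$ is $B$, with two ridges thickened to $T^2\times I$. Its facets lie over the four sides of the square.

Over a strip joining consecutive squares, $W$ is
$$I\times C_i\times(\text{annulus}\setminus\text{disc})=I\times S^1\times P.$$
The remaining parts of $W$, and the fillings, are copies of $T^2\times D^2$. Thus we have a pants decomposition $p\colon M\to X$, where $X$ is $\Sigma$ with a disc attached along each curve. All strata are cells, $\partial X=\varnothing$, and $\pi_1X=G$.

**The fillings.** For $c$ in family $i$, let $\mu_c$ be the meridian of $T_c$, and let $\nu_c$ be a push-off of $C_i$. They span the fibre of the boundary bundle.

Choose $q_i\in T^2$ close to a point of $C_i$ that lies on no other circle, with $q_i$ on none of the three circles. The curve $\ell_c=c\times\{q_i\}$ gives a section of the boundary bundle. Since $\Sigma\times\{q_i\}$ misses all the tori, the sections belonging to parallel curves are freely homotopic in $W$.

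Any section can be made to bound a disc in the filling. For the four copies of each original curve, use the sections
$$\ell_c,\qquad\ell_c\mu_c,\qquad\ell_c\nu_c,\qquad\ell_c.$$
The first filling kills all four $\ell_c$. The second then kills a meridian, and the third kills a push-off of $C_i$.

The exceptional sphere at a crossing shows that the meridians of the two tori there are conjugate in $\pi_1W$, up to inversion. The union of the curves is connected, so every meridian dies. Therefore $\pi_1M$ is the quotient of $\pi_1\Sigma\times\mathbb Z^2$ by all the curves $c$ and the classes of $C_1,C_2,C_3$. This quotient is $G$. ∎

The proof also shows that $p_*\colon\pi_1M\to\pi_1X$ is an isomorphism, and that the fourth fillings impose no further relations.

### Part 2

The standard torus action on $S^4$ gives a pants decomposition over a bigon. Remove the preimage of an open disc in the interior of the bigon. The complement has infinite cyclic fundamental group, generated by a section over the boundary of that disc, and the fibre classes are trivial in it.

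Use this piece in place of one of the fourth fillings above. We obtain a decomposable manifold $M^0$ with a node. By van Kampen's theorem, its fundamental group is still $G$ and still maps isomorphically to that of its base. So its classifying map factors through a 2-complex, and $M^0$ is inessential.

Connected sum at a node with the toric decomposition of $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$ gives a pants decomposition that again has a node [GM, §§3–4]. Hence every $M^0_{a,b}$ is decomposable.

Kreck's theorem [Kr] (see also [KPT, §§1–2]) says that two 4-manifolds with fundamental group $G$ and the same fundamental class in $H_4(G;\mathbb Z)$ become diffeomorphic after connected sums with copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$. So if $M$ is inessential with group $G$, then $M_{a_0,b_0}\cong M^0_{a_1,b_1}$ for some $a_0,b_0,a_1,b_1$. It follows that $M_{a,b}$ is decomposable whenever $a\ge a_0$ and $b\ge b_0$.

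The converse follows from Proposition 4.2, since stabilization changes neither $G$ nor the image of the fundamental class. ∎

### Part 3

We use Gompf's symplectic sum along tori of square zero [Go]. Under such a sum, $\chi$, $\sigma$ and $c_1^2$ are additive. If the torus has simply connected complement in one summand, the effect on the fundamental group of the other summand is to kill the image of the torus group. This applies to a fibre of the rational elliptic surface $E(1)$.

We also use standard facts about the K3 surface [Go, GS]. It contains disjoint nuclei $R_1,R_2$ whose fibre tori $F_1,F_2$ are simultaneously symplectic. Each $F_i$ meets a sphere in $R_i$ transversely once. The manifold $K_0=K3\setminus\operatorname{int}R_1$ is simply connected, and its boundary is a homology sphere.

**An inessential manifold with group $G$.** The proof of [Go, Theorem 4.1] gives a closed surface $F$ and disjoint symplectic tori $T_0,\dots,T_k\subset F\times T^2$ of square zero. Here $T_0=\{\mathrm{pt}\}\times T^2$, and killing the groups of all these tori gives $G$.

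Sum with K3 along $T_0=F_1$, and with $E(1)$ along each other $T_i$. The resulting symplectic manifold $Y$ has fundamental group $G$. It contains $K_0$, so we can write $Y=A\cup K_0$.

The quotient homomorphism is induced by a map $f\colon F\times T^2\to F\to BG$, which kills the fundamental class. Homotope $f$ to be constant near each $T_i$, and extend it by constants over the added pieces. This gives a classifying map for $Y$ with the same image of the fundamental class. So $Y$ is inessential.

**Simply connected summands.** Let $\Sigma_n$ have genus $n\ge2$, with standard curves $a_i,b_i$ indexed by $\mathbb Z/n$. The $2n$ Lagrangian tori $a_i\times a_i$ and $b_i\times b_{i+1}$ in $\Sigma_n\times\Sigma_n$ are disjoint and linearly independent in homology. A perturbation of the form makes them symplectic [Go, Lemma 1.6].

Sum with $E(1)$ along each, and blow up once. The result $Z_n$ is simply connected, since all the standard generators have been killed. It contains a symplectic torus $T'$ of square zero, namely a spare fibre of one $E(1)$, disjoint from the exceptional sphere. Its invariants are
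$$c_1^2=8(n-1)^2-1,\qquad\chi=4(n-1)^2+24n+1,\qquad\sigma=-16n-1.$$

**The example.** Let $Y_n$ be the symplectic sum of $Y$ and $Z_n$ along $F_2=T'$. Then $Y_n=A\cup K_n$, where $K_n$ is the corresponding sum of $K_0$ and $Z_n$.

The sphere meeting $F_2$ once shows that $K_0\setminus F_2$ is simply connected. Hence $K_n$ is simply connected. Its intersection form is unimodular and odd, and $b^\pm(K_n)\to\infty$. For large $n$, this form is therefore isomorphic to that of
$$K_0\,\#\,a(n)\mathbb{CP}^2\,\#\,b(n)\overline{\mathbb{CP}}{}^2,\qquad\text{with }a(n),b(n)\to\infty.$$

Smooth compact simply connected 4-manifolds with the same homology sphere boundary and isomorphic intersection forms are homeomorphic relative to the boundary [Fr, Bo]. So $Y_n$ is homeomorphic to $Y_{a(n),b(n)}$. In particular, $\pi_1Y_n=G$. By Part 2, $Y_{a(n),b(n)}$ is decomposable for large $n$.

However, $Y_n$ is symplectic with $b^+>1$, and
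$$c_1^2(Y_n)=8n^2+O(n),\qquad b_2(Y_n)=4n^2+O(n).$$
By Theorem B, $Y_n$ is not decomposable for large $n$. ∎
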